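# Clearing denominators: a short proof that the critical CoHA is a localised bialgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davison proved that the critical cohomological Hall algebra (CoHA) of any quiver with potential is a $Q$-localised bialgebra. We give a proof, in the same generality, that uses no localisation theorem. After multiplication by a Vandermonde determinant, the product is given by a shuffle formula without denominators. The bialgebra axiom then follows term by term.

## 1. Known results and what is new

Kontsevich and Soibelman [KS] defined the critical CoHA. The main theorem of Davison's paper [D, Theorem 5.13] gives it a compatible localised coproduct. I know of two proofs.

* Davison's proof [D, §§4–5] applies the Goresky–Kottwitz–MacPherson localisation theorem, with vanishing cycle coefficients, to a Grassmann bundle. It then tracks Euler classes through a diagram of nine squares.
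* Hennecart [H] proves a Mackey formula for representations of reductive groups, which for quivers concerns the same coproduct. He localises on a flag variety, computes the contribution of each fixed component by excess intersection, and descends using the injectivity of an Euler class.

Related results are the vertex bialgebra theorems of Latyntsev [L] (zero potential, by abelian localisation) and of Jindal, Kaubrys and Latyntsev [JKL] (with potential), and the Mackey filtration for sheaves of Bu and Hennecart [BH].

For zero potential and no support condition, the theorem is an easy calculation with the shuffle formula [D, §1.3]. A shuffle formula also holds in general [D, Corollary 4.8], but it is stated after inverting roots $x_j-x_i$, and this can destroy everything. For example, take the two-loop quiver, $W=0$, and the representations with no one-dimensional composition factor. In dimension 2 these are simple, so the diagonal torus modulo scalars acts freely on them. Hence $x_2-x_1$ is nilpotent on their equivariant cohomology.

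**What is new** is a proof that makes the easy calculation valid in general. We multiply the shuffle formula by the Vandermonde determinant $\delta$. Although $\delta$ may be a zero divisor in torus-equivariant cohomology, it can always be cancelled from a class that comes from the full group. This has three consequences.

* The localisation theorem, the fixed components and their normal bundles disappear. The sum in the bialgebra axiom arises because a subset of $U\sqcup U'$ is a pair of subsets.
* The only intersection to compute is that of two coordinate subspaces of a vector space.
* Compatibility is obtained as an identity in the unlocalised CoHA, formula (8). Its proof does not use the Atiyah–Bott injectivity lemma.

The whole proof is in §§3–4. It uses the definition of the CoHA and the standard formalism recalled in §2.1, and none of the lemmas of [D].

The ingredients are classical. Passing from invariants to anti-invariants by multiplying by $\delta$ goes back to Jacobi, and was used in equivariant geometry by Ellingsrud and Strømme [ES]. Lemma 2 is the linear case of the excess intersection formula. The proof of the injectivity axiom follows the idea of [AB], as does Davison's.

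## 2. Setting and statement

### 2.1. Critical cohomology

Coefficients are rational, and $R_G=H^*_G(\mathrm{pt})$. Let $X$ be a smooth complex $G$-variety with an invariant function $f$ and an invariant subvariety $X^\circ$. Put

$$\varphi_f\mathcal F=(R\Gamma_{\{\operatorname{Re}f\le0\}}\mathcal F)|_{f^{-1}(0)},\qquad h_G(X)=H_{c,G}(X^\circ,\varphi_f\mathbb Q_X)^\vee .$$

This is an $R_G$-module. We grade it so that it equals $H^*_G(X)$ when $f=0$ and $X^\circ=X$. For a representable map $g$ of smooth quotient stacks, the function and the locus $\circ$ on the source are always pulled back from the target.

We use the formalism with which the CoHA is constructed; see [KS, §7], and [KaS] for the sheaf operations.

**(F1) Functoriality.** The natural map $g_!\varphi_{fg}\to\varphi_fg_!$ and the trace $g_!\omega\to\omega$ on dualising complexes define a functorial pullback $g^*$. It is invertible for affine bundles. For proper $g$ the first map is an isomorphism, and $\mathbb Q\to g_*\mathbb Q$ defines a pushforward $g_*$. Both operations are linear over the ring $R_G$ of the target of $g$. For $G$-equivariant maps of varieties, both commute with restriction to a subgroup.

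**(F2) The operations come from constant sheaves.** With $\mathbb D$ denoting Verdier duality, define an additive functor on $D^b_c(X/G)$ by

$$\Phi(\mathcal F)=H_{c,G}(X^\circ,\varphi_f\mathbb D\mathcal F)^\vee .$$

If $g$ is a proper map to $X/G$ with smooth source, then $\Phi(g_*\mathbb Q)$ is the critical cohomology of that source. By the definitions in (F1), pullback and pushforward between such sources are the images under $\Phi$ of the ordinary restriction and Gysin morphisms. Multiplication by a characteristic class is the image of cup product.

**(F3) Thom–Sebastiani.** The natural map

$$\varphi_f\mathcal F\boxtimes\varphi_{f'}\mathcal F'\to\varphi_{f\boxplus f'}(\mathcal F\boxtimes\mathcal F')|_{f^{-1}(0)\times f'^{-1}(0)}$$

is an isomorphism [M]. Suppose that the critical points in $X^\circ$ and $X'^\circ$ lie in the zero fibres. Then

$$h_G(X)\otimes h_{G'}(X')\cong h_{G\times G'}(X\times X').$$

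This identification is associative, graded symmetric, and compatible with the operations above. We use it silently.

### 2.2. The algebra

Let $Q$ be any finite quiver and $W$ any potential. A *coloured set* is a finite ordered set $I$ with a map to the vertex set $Q_0$. It has a dimension vector $\dim I\in\mathbb N^{Q_0}$.

Let $M_I$ be the space of representations of $Q$ on the $Q_0$-graded vector space $\mathbb C^I$, with the function $\operatorname{tr}W$. Let $G_I$ be the group of graded automorphisms of $\mathbb C^I$, and let $T=T_I$ be its diagonal torus. Then $R_T=\mathbb Q[x_i:i\in I]$, and a matrix entry from $i$ to $j$ spans a line of weight $x_j-x_i$.

As in [D, Assumption 3.1 and Remark 3.2], fix a Serre subcategory of representations, given by subvarieties $M_I^\circ\subset M_I$. Assume, as there, that $\operatorname{tr}W$ vanishes at its critical points in $M_I^\circ$. For $\dim I=\gamma$, put

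$$H_\gamma=h_{G_I}(M_I),\qquad R_\gamma=R_{G_I}.$$

These depend only on $\gamma$. The ring $R_\gamma$ consists of the polynomials symmetric in the variables of each colour.

Let $I=S\sqcup S'$, with $\dim S=\alpha$ and $\dim S'=\beta$. Let $M_{S,S'}\subset M_I$ and $P\subset G_I$ consist of the elements preserving $\mathbb C^S$. There are maps

$$M_S\times M_{S'}\xleftarrow{\ p\ }M_{S,S'}\xrightarrow{\ \eta\ }M_I,\qquad \pi:M_I/P\to M_I/G_I .$$

On $M_{S,S'}$, both the function and the condition $\circ$ are pulled back from the diagonal blocks. So (F1)–(F3) apply to these spaces and their products. Restriction identifies $h_P(M_I)$ with $h_{G_S\times G_{S'}}(M_I)$. The unital associative product of [KS] is

$$m=\pi_*\mu_{S,S'}:H_\alpha\otimes H_\beta\to H_{\alpha+\beta},\qquad\text{where }\mu_{S,S'}=\eta_*p^* .$$

We write $ab=m(a\otimes b)$. Pullback to block diagonal matrices gives a map

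$$r:H_{\alpha+\beta}\to H_\alpha\otimes H_\beta .$$

### 2.3. The theorem

Let $n(i,j)$ be the number of arrows from the colour of $i$ to the colour of $j$. With products taken over $i\in S$ and $j\in S'$, define

$$K(S,S')=\prod_{\text{same colour}}(x_j-x_i),\qquad E(S,S')=\prod(x_j-x_i)^{n(i,j)},\qquad D(S,S')=\prod(x_j-x_i).$$

All three are multiplicative under disjoint union in each argument. They lie in $R_\alpha\otimes R_\beta$, and $E$ divides a power of $D$. On a tensor product of several $H_{\gamma_k}$, we write $K_{kl},E_{kl},D_{kl}$ for these polynomials in the variables of the factors $H_{\gamma_k}$ and $H_{\gamma_l}$, wherever those factors stand.

Davison's coproduct is

$$\Delta_{\alpha,\beta}=\frac KE\,r:\ H_{\alpha+\beta}\to(H_\alpha\otimes H_\beta)[D^{-1}].$$

Section 5 matches this with the notation and twists of [D].

**Theorem (Davison).** *The CoHA with the coproduct $\Delta$ is a $Q$-localised bialgebra. Explicitly:*

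**(a)** *For $k\ne l$, the element $D_{kl}$ acts injectively on $H_{\gamma_1}\otimes\dots\otimes H_{\gamma_s}$.*

**(b)** *The maps $m:H_\alpha\otimes H_\beta\to H_{\alpha+\beta}$ and $\Delta_{\alpha,\beta}$ are $R_{\alpha+\beta}$-linear. In particular, $m\otimes m$ commutes with the element $D$ of its target ("crosslinearity").*

**(c)** *We have $(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$ after inverting $D_{12}D_{13}D_{23}$.*

**(d)** *For $a\in H_\alpha$, $b\in H_\beta$ and $\alpha'+\beta'=\alpha+\beta$,*

$$\Delta_{\alpha',\beta'}(ab)=\sum(m\otimes m)\Big((-1)^{\gamma_2\cdot\gamma_3}\frac{E_{23}}{E_{32}}\;\sigma\big(\Delta_{\gamma_1,\gamma_2}a\otimes\Delta_{\gamma_3,\gamma_4}b\big)\Big).$$

*Here $\sigma$ exchanges the middle factors with the Koszul sign, and the sum is over the solutions of*

$$\gamma_1+\gamma_2=\alpha,\quad\gamma_3+\gamma_4=\beta,\quad\gamma_1+\gamma_3=\alpha',\quad\gamma_2+\gamma_4=\beta'.\tag{1}$$

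*These statements hold in each coefficient category in which [D] defines the algebra, including monodromic mixed Hodge structures.*

The right side of (d) makes sense by (b). Indeed, the element $D$ of the target acts on the source of $m\otimes m$ as $D_{12}D_{14}D_{32}D_{34}$.

## 3. Two lemmas

We work with graded vector spaces until the last paragraph of §4.

For $u\in H_{\gamma_1}\otimes\dots\otimes H_{\gamma_s}$ and disjoint coloured sets $I_k$ of dimension $\gamma_k$, write

$$u[I_1,\dots,I_s]\in h_T(M_{I_1}\times\dots\times M_{I_s})$$

for the restriction of $u$ to the diagonal torus. Put

$$\delta_I=\prod_{\substack{i<j\text{ in }I\\ \text{same colour}}}(x_j-x_i).$$

For every decomposition $I=S\sqcup S'$, the quotient $\delta_I/K(S,S')$ is a **polynomial**.

**Lemma 1.**

*(i) The map $u\mapsto\delta_{I_1}\cdots\delta_{I_s}\,u[I_1,\dots,I_s]$ is injective.*

*(ii) For $u\in H_\alpha\otimes H_\beta$ and $\dim I=\alpha+\beta$, the following holds in $h_T(M_I)$:*

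$$\delta_I\;m(u)[I]=\sum_{\substack{I=S\sqcup S'\\ \dim S=\alpha}}\frac{\delta_I}{K(S,S')}\;\mu_{S,S'}\big(u[S,S']\big).\tag{2}$$

*Proof.* Write $M=M_I$ and $G=G_I$. Let $P\supset T$ be any parabolic subgroup, with projection $\pi:M/P\to M/G$.

A homogeneous $c\in R_P$ defines a morphism $\mathbb Q[-\deg c]\to\pi_*\mathbb Q$. Its composite with the Gysin morphism is the class $\pi_*c\in R_G$. As $c$ runs through a basis of $R_P$ over $R_G$, the sum of these morphisms is an isomorphism, because on stalks the $c$ form a basis of $H^*(G/P)$. Applying $\Phi$ gives:

$$h_P(M)\text{ is spanned by the classes }c\,\pi^*a,\qquad\text{and}\qquad\pi_*(c\,\pi^*a)=(\pi_*c)\,a.\tag{3}$$

(i) A tensor product of injective linear maps is injective, so we may take $s=1$. Let $P$ be the upper triangular subgroup, so that $h_P=h_T$. The polynomial $\delta_I$ is the Euler class of $G/P$, so $\pi_*\delta_I$ is the Euler characteristic of $G/P$. This is a nonzero integer. By (3), $\pi_*(\delta_I\,u[I])$ is therefore a nonzero multiple of $u$.

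(ii) Now let $P$ be as in §2.2. Then $M/P$ classifies a representation together with a graded subspace of dimension $\alpha$. For $S\subset I$ of dimension $\alpha$, let $\xi\mapsto\xi_S$ denote pullback along the map $M/T\to M/P$ that selects the subspace $\mathbb C^S$. The classical Gysin formula for a Grassmann bundle is

$$\pi_*c=\sum_S\frac{c_S}{K(S,S')}\qquad(c\in R_P).\tag{4}$$

We recall why it holds. The right side is an alternating polynomial divided by $\delta_I$. So both sides are $R_G$-linear maps $R_P\to R_G$ that lower polynomial degree by $\dim G/P$. There is a basis of $R_P$ consisting of the Euler class $K$ of $G/P$ and elements of smaller degree. Both maps kill the latter. Both send $K$ to the number of subsets $S$, which is the Euler characteristic of $G/P$.

Multiplied by $\delta_I$, formula (4) is an identity in which every term is a polynomial. Let it act on $a[I]$. By (3), we obtain

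$$\delta_I\,(\pi_*\xi)[I]=\sum_S\frac{\delta_I}{K(S,S')}\;\xi_S$$

for $\xi=c\,\pi^*a$, and hence for every $\xi\in h_P(M)$.

Take $\xi=\eta_*p^*u$. The subspaces $\mathbb C^S$ are conjugate under $G$, so any of them can be used to compute $\xi$. Since $\eta_*p^*$ commutes with restriction to $T$, we have $\xi_S=\mu_{S,S'}(u[S,S'])$. This gives (2). ∎

**Lemma 2.** *Let $A,B\subset M_I$ be coordinate subspaces, with inclusions $\eta:A\to M_I$ and $\eta':A\cap B\to B$. Let $e$ be the product of the weights of $M_I/(A+B)$. Then, for $\xi\in h_T(A)$,*

$$(\eta_*\xi)|_B=e\cdot\eta'_*(\xi|_{A\cap B}).$$

*Proof.* Let $d=\operatorname{codim}A$. By (F2), the two sides are obtained by applying $\Phi$ to two elements of

$$\operatorname{Hom}(\mathbb Q_A,\mathbb Q_B[2d])=H_T^{2d}(B,B\setminus A).$$

The first element is the restriction to $B$ of the Thom class of $A\subset M_I$. The second is $e$ times the Thom class of $A\cap B\subset B$.

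The Thom class of $A$ is the product of the Thom classes of the coordinate hyperplanes containing $A$. If such a hyperplane contains $B$, its class restricts to the weight of its normal line. Otherwise it restricts to the Thom class of its intersection with $B$. So the two elements agree. ∎

## 4. Proof of the theorem

**Parts (b) and (c).** Linearity follows from (F1). By linearity and the multiplicativity of $K$ and $E$, both sides of (c) equal

$$\frac{K_{12}K_{13}K_{23}}{E_{12}E_{13}E_{23}}$$

times the pullback to block diagonal matrices with three blocks.

**Part (d).** Take $I=U\sqcup U'$ with $\dim U=\alpha'$ and $\dim U'=\beta'$, ordered so that $U$ precedes $U'$. We restrict formula (2), for $u=a\otimes b$, to $B=M_U\times M_{U'}$.

A term of (2) is indexed by a decomposition $I=S\sqcup S'$. Put

$$I_1=S\cap U,\quad I_2=S\cap U',\quad I_3=S'\cap U,\quad I_4=S'\cap U'.$$

The dimension vectors $\gamma_k=\dim I_k$ satisfy (1).

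*The class.* For $A=M_{S,S'}$ we have $A\cap B=M_{I_1,I_3}\times M_{I_2,I_4}$. The matrix entries that vanish on both $A$ and $B$ are those from $I_1$ to $I_4$ and those from $I_2$ to $I_3$. So $e=E_{14}E_{23}$. On $A\cap B$, the projection $p:A\to M_S\times M_{S'}$ keeps exactly the four diagonal blocks. Lemma 2 and functoriality of pullback give

$$\mu_{S,S'}\big(a[S]\otimes b[S']\big)\big|_B=E_{14}E_{23}\,(\mu_{I_1,I_3}\otimes\mu_{I_2,I_4})\big(\sigma(ra\otimes rb)[I_1,I_3,I_2,I_4]\big).\tag{5}$$

*The coefficient.* We have $\delta_I=\delta_U\delta_{U'}K(U,U')$, and

$$K(U,U')=K_{12}K_{14}K_{32}K_{34},\qquad K(S,S')=K_{13}K_{14}K_{23}K_{24},\qquad K_{32}=(-1)^{\gamma_2\cdot\gamma_3}K_{23}.$$

Therefore

$$\frac{\delta_I}{K(S,S')}=\frac{\delta_U}{K_{13}}\cdot\frac{\delta_{U'}}{K_{24}}\cdot(-1)^{\gamma_2\cdot\gamma_3}K_{12}K_{34}.\tag{6}$$

Each fraction here is a polynomial.

*The sum.* Define

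$$w=(-1)^{\gamma_2\cdot\gamma_3}E_{14}E_{23}\;\sigma(K_{12}\,ra\otimes K_{34}\,rb)\ \in\ H_{\gamma_1}\otimes H_{\gamma_3}\otimes H_{\gamma_2}\otimes H_{\gamma_4}.$$

It depends on $S$ only through the $\gamma_k$. The maps $\mu$ are linear over the polynomial rings. So (5) and (6) turn the restriction of (2) into

$$\delta_U\delta_{U'}\,\big(K\,r(ab)\big)[U,U']=\sum_S\Big(\frac{\delta_U}{K_{13}}\mu_{I_1,I_3}\otimes\frac{\delta_{U'}}{K_{24}}\mu_{I_2,I_4}\Big)\big(w[I_1,I_3,I_2,I_4]\big).\tag{7}$$

To choose $S$ is to choose a solution of (1), a subset $I_1\subset U$ of dimension $\gamma_1$, and a subset $I_2\subset U'$ of dimension $\gamma_2$. Apply (2) to $U$ and to $U'$. The right side of (7) becomes

$$\delta_U\delta_{U'}\sum_{(1)}\big((m\otimes m)w\big)[U,U'].$$

Lemma 1(i) now gives an identity in $H_{\alpha'}\otimes H_{\beta'}$, with nothing inverted:

$$\boxed{\,K\,r(ab)=\sum_{(1)}(m\otimes m)\Big((-1)^{\gamma_2\cdot\gamma_3}E_{14}E_{23}\;\sigma(K_{12}\,ra\otimes K_{34}\,rb)\Big).}\tag{8}$$

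Divide by $E$. By (b), this amounts to dividing the argument of $m\otimes m$ by $E_{12}E_{14}E_{32}E_{34}$. The result is (d).

**Part (a).** By Lemma 1(i), the tensor product embeds in $h_T(X)$, where $X=M_{I_1}\times\dots\times M_{I_s}$. It suffices to show that $x_i-x_j$ acts injectively on $h_T(X)$ for $i\in I_k$ and $j\in I_l$.

Write $T=Z\times T'$, where $Z\cong\mathbb C^*$ is the group of scalars on $\mathbb C^{I_k}$ and $T'=\{t\in T:t_i=1\}$. The group $Z$ acts trivially on $X$, and $x_i$ is the projection of $T$ to $Z$. By the Künneth formula,

$$h_T(X)=\mathbb Q[x_i]\otimes h_{T'}(X).$$

The character $x_j$ is trivial on $Z$, so it acts on the second factor only. Thus $x_i-x_j$ acts as a monic polynomial in $x_i$, and is injective.

**Hodge structures.** The maps in (a)–(d) are built from pullbacks, proper pushforwards, Thom–Sebastiani isomorphisms and characteristic classes. These are morphisms of (monodromic) mixed Hodge structures whenever the CoHA is defined in that category, as in [D, §§2.3, 2.5 and 3.1]. Each assertion says that such a morphism is injective, or that two such morphisms are equal. The fibre functor to vector spaces is an exact faithful tensor functor, so it detects both properties. The version graded by weight follows by applying the exact tensor functor $\operatorname{Gr}^W$. ∎

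## 5. Comparison with the conventions of [D]

**The coproduct.** In [D, §5.2] one pulls back to block triangular matrices, applies the inverse of the pullback along their projection to the diagonal blocks, and multiplies by a ratio of Euler classes. That inverse is restriction to the zero section, so the first two steps compose to $r$. Statements (a)–(d) give the axioms of [D, Definition 5.3]. The factor in (d) equals $K_{32}E_{23}/(K_{23}E_{32})$, which is the swap factor of [D, Remark 5.1].

**Twists.** Let $\chi$ be the Euler form of $Q$, and let $\{d\}=(d)[2d]$. Davison's $\mathcal H_\gamma$ is $H_\gamma\{-\chi(\gamma,\gamma)/2\}$. For $\gamma=\alpha+\beta$, his twisted tensor product of $\mathcal H_\alpha$ and $\mathcal H_\beta$ is

$$(H_\alpha\otimes H_\beta)\{\chi(\alpha,\beta)-\chi(\gamma,\gamma)/2\}.$$

Since $K/E$ is homogeneous of polynomial degree $\chi(\alpha,\beta)$, the map $\Delta$ respects these twists.

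**Signs.** We use the numerator $K_{12}$ of [D, §1.3]. In [D, §5.2] it is printed as $K_{21}=(-1)^{\alpha\cdot\beta}K_{12}$. The first choice is the correct one. For the quiver with one vertex and no arrows, and $a,b\in H_1$, formula (4) gives

$$K_{12}\,r(ab)=a\otimes b-b\otimes a,$$

and the bialgebra axiom requires the term $a\otimes b$ to have coefficient $+1$. The same example shows that the Koszul sign in $\sigma$ must be computed before the twist by $\{-\chi(\gamma,\gamma)/2\}$, as we have done.

## References

[AB] M. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983), 523–615.

[BH] C. Bu and L. Hennecart, *Mackey formulas for smooth stacks*, arXiv:2610.29970.

[D] B. Davison, *The critical CoHA of a quiver with potential*, Q. J. Math. 68 (2017), 635–703; arXiv:1311.7172.

[ES] G. Ellingsrud and S. A. Strømme, *On the Chow ring of a geometric quotient*, Ann. of Math. 130 (1989), 159–187.

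[H] L. Hennecart, *Cohomological Mackey formula for quotient stacks*, arXiv:2505.09483.

[JKL] S. Jindal, Š. Kaubrys and A. Latyntsev, *Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts*, arXiv:2603.21707.

[KaS] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Grundlehren Math. Wiss. 292, Springer, 1990.

[KS] M. Kontsevich and Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011); arXiv:1006.2706.

[L] A. Latyntsev, *Cohomological Hall algebras and vertex algebras*, arXiv:2110.14356.

[M] D. Massey, *The Sebastiani–Thom isomorphism in the derived category*, Compositio Math. 125 (2001), 353–362.
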